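\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newenvironment{example}{\par\medskip\noindent\textbf{Example.}\ }{\par\medskip}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\vpr}{\msf{val}^{\msf{pr}}}
\newcommand{\vuni}{\msf{val}^{\msf{uni}}}
\newcommand{\stp}{\msf{stop}}
\newcommand{\slk}{\msf{sl}}
\newcommand{\rej}{\msf{rej}}
\newcommand{\fin}{\msf{end}}
\newcommand{\out}{\msf{out}}
\newcommand{\PSPACE}{\msf{PSPACE}}
\newcommand{\EXPTIME}{\msf{EXPTIME}}
\newcommand{\Os}{O^*}

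\title{Multi-Environment MDPs: Complexity of Approximation\\ and Undecidability of the Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiple-environment Markov decision process (MEMDP) is a family of $k$ MDPs on the same states and actions, and the controller is not told which of them it faces. Bordais and Raskin showed that the value of a parity objective can be approximated in exponential space, under both the prior and the universal semantics. We show that the associated gap problem is $\EXPTIME$-complete under both semantics, and that hardness holds already for two environments and reachability. The upper bound comes from an algorithm that computes the value within $\varepsilon$ in time $\mathrm{poly}(n)\cdot(k/\varepsilon)^{O(k)}$, or in space $\mathrm{poly}(n,1/\varepsilon)$, where $n$ is the size of the input written in binary. For fixed $k$ it is a fully polynomial approximation scheme. The gap problem is $\PSPACE$-complete when the probabilities or the precision are written in unary. We then prove that approximation is unavoidable: it is undecidable whether the reachability value of a two-environment MEMDP is at least $1/2$. Finally, we show that the gap problem for Dirac-preserving (posterior-deterministic) POMDPs is $\EXPTIME$-complete for arbitrary parity objectives.
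\end{abstract}

\section{Introduction}

Multiple-environment Markov decision processes (MEMDPs)~\cite{RS14} describe a controller that sees the state of a system but does not know which of $k$ transition functions, called \emph{environments}, drives it. The environment stays the same along a run, so the controller can learn about it from the transitions it observes. This form of partial observation is mild enough that several problems which are undecidable for partially observable MDPs (POMDPs) become decidable. For instance, almost-sure and limit-sure winning for parity objectives are $\PSPACE$-complete~\cite{SVJ24,CDRS25}.

\paragraph{Exact and approximate values.}
The \emph{universal} value of an MEMDP measures strategies in their worst environment. The \emph{prior} value measures them on average over a given distribution on environments. For either value, the \emph{threshold problem} asks whether it is at least $\alpha$, and the \emph{gap problem} asks to tell values at least $\alpha$ from values at most $\alpha-\varepsilon$.

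Bordais and Raskin~\cite{BR26} placed the gap problem in $\msf{EXPSPACE}$, and in $\PSPACE$ when the transition probabilities are written in unary. For two environments the best lower bound was $\msf{NP}$-hardness~\cite{RS14,BR26}. To our knowledge, the decidability of the threshold problem has been open since the model was introduced.

\medskip\noindent\textbf{Contributions.} Table~\ref{tab} summarizes the classification that we obtain.
\begin{enumerate}
\item \textbf{A faster approximation algorithm.} Both values can be computed within $\varepsilon$ in time $\mathrm{poly}(n)\cdot(k/\varepsilon)^{O(k)}$, or in space $\mathrm{poly}(n,1/\varepsilon)$, with probabilities in binary (Theorem~\ref{thm:algo}). In particular, the gap problem is in $\EXPTIME$. The bounds depend on the probabilities only through their bit length, although a good strategy may need exponentially many observations to learn the environment.

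\item \textbf{Matching lower bounds.} With two environments and a reachability objective, the gap problem is $\EXPTIME$-hard, and it is $\PSPACE$-hard for unary probabilities (Theorem~\ref{thm:hard}). So the polynomial-space bound of~\cite{BR26} is optimal, and it does not extend to binary probabilities unless $\PSPACE=\EXPTIME$.

\item \textbf{Undecidability of the exact problem.} The threshold problem is undecidable for two environments, reachability and $\alpha=1/2$, under both semantics (Theorem~\ref{thm:undec}).

\item \textbf{Dirac-preserving POMDPs.} For this larger class the gap problem is still $\EXPTIME$-complete, even for parity objectives that the controller cannot observe (Theorem~\ref{thm:pomdp}).
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Probabilities & Precision & Fixed $k\ge2$ & $k$ in the input\\
\midrule
binary & binary & $\EXPTIME$-complete & $\EXPTIME$-complete\\
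unary & binary & $\PSPACE$-complete$^\dagger$ & $\PSPACE$-complete$^\dagger$\\
unary or binary & unary & in $\msf{P}$ & $\PSPACE$-complete\\
unary or binary & exact & undecidable & undecidable\\
\bottomrule
\end{tabular}
\caption{The gap and threshold problems. Every entry holds for both semantics, and for reachability as well as parity. The upper bounds marked $\dagger$ are from~\cite{BR26}.}
\label{tab}
\end{table}

\paragraph{Related work.}
The first approximation algorithms for the universal value used doubly exponential space~\cite{RS14,CDRS25}. The prior semantics was studied for discounted rewards in~\cite{CCKNR20}. From~\cite{BR26} we take the minimax relation between the two values, the idea of discarding environments of small belief, and the translation of Dirac-preserving POMDPs into MEMDPs. Fijalkow et al.~\cite{FGKPV26} approximate reachability values in these POMDPs, which they call posterior-deterministic, in triply exponential time. They leave open the exact complexity and the extension to $\omega$-regular objectives; Theorem~\ref{thm:pomdp} settles both for parity objectives. Finite-horizon problems are treated in~\cite{BCCHM26,BPSTJ26}. The grid-based planning used for latent MDPs~\cite{KECM21} has a cost that grows polynomially with the horizon.

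Our algorithm is analysed by smoothing a supersolution of a Bellman equation, an idea from the numerical analysis of controlled diffusions~\cite{Kry00}. Our lower bounds make the controller report a likelihood ratio and pay it by the quadratic scoring rule~\cite{Bri50}. Scoring rules were used to enforce honest computation in~\cite{AM12}. The $\EXPTIME$ lower bound also relies on interactive proofs of Fortnow and Lund~\cite{FL93}. Related undecidability results concern the total variation distance of hidden Markov models~\cite{Kie18}, where the hidden state changes over time, and the comparison of automata with several discount factors~\cite{BH23}, which is also proved by simulating counter machines.

\section{Definitions}\label{sec:def}

We write $\Dist(X)$ for the set of distributions on a finite set $X$. Products and exponentials of vectors are taken coordinatewise, $1$ also denotes the all-ones vector, and $|b|:=\sum_e b_e$ for $b\ge0$.

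\paragraph{MEMDPs and strategies.}
An MEMDP is a tuple $\Gamma=(Q,A,E,(\delta_e)_{e\in E})$, where $Q$, $A$ and $E$ are non-empty finite sets of states, actions and environments, and each $\delta_e\colon Q\times A\to\Dist(Q)$ has rational values. We put $k:=|E|$ and $\delta(q,a,q'):=(\delta_e(q,a)(q'))_{e\in E}$. A strategy $\sigma\colon Q(AQ)^*\to\Dist(A)$ and an initial state $q$ induce, for each $e$, a probability measure $\Prb^\sigma_{q,e}$ on infinite runs. In our constructions some states have fewer actions than others; the missing ones are copies of an existing action.

An \emph{end component} of $\delta_e$ is a non-empty set of state-action pairs that is closed and strongly connected. Closed means that every possible successor of one of its pairs is the state of one of its pairs.

\paragraph{Objectives.}
A labelling $f\colon Q\to\N$ defines the \emph{parity objective} $W$ of runs whose largest label seen infinitely often is even. Reaching an absorbing target state is a special case. For the prior value we also allow a different labelling $f_e$, and hence a different objective $W_e$, in each environment.

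\paragraph{Values and decision problems.}
For a prior $b\in\Dist(E)$, the two values are
\[
\vpr_q(\Gamma,b,W):=\sup_\sigma\sum_{e\in E}b_e\,\Prb^\sigma_{q,e}[W_e],
\qquad
\vuni_q(\Gamma,W):=\sup_\sigma\min_{e\in E}\Prb^\sigma_{q,e}[W].
\]
In the gap problem we are given rationals $\alpha$ and $\varepsilon>0$. We must accept if the value is at least $\alpha$ and reject if it is at most $\alpha-\varepsilon$. Hardness refers to polynomial-time reductions that only produce instances of these two kinds. Numbers are in binary unless stated otherwise. \emph{Unary probabilities} means that the numerators and denominators of the transition probabilities are in unary. \emph{Unary precision} means that $1/\varepsilon$ is an integer in unary.

\begin{theorem}[{\cite[Theorems 6, 7, 10]{BR26}}]\label{thm:BR}
For a parity objective $W$ common to all environments, $\vuni_q(\Gamma,W)=\inf_{b\in\Dist(E)}\vpr_q(\Gamma,b,W)$. With unary probabilities, both gap problems are in $\PSPACE$.
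\end{theorem}

\section{Approximating the value}\label{sec:algo}

This section describes the algorithm behind the following theorem.

\begin{theorem}[Proof~\ref{pf:algo}]\label{thm:algo}
Consider an MEMDP with $k$ environments, a state, a parity objective for each environment, a rational prior and $0<\varepsilon\le1/2$, of total size $n$ in binary. The prior value can be computed within $\varepsilon$ in time $\mathrm{poly}(n)\cdot(k/\varepsilon)^{O(k)}$. It can also be computed within $\varepsilon$ in space $\mathrm{poly}(n,1/\varepsilon)$. For a common objective, the same bounds hold for the universal value.
\end{theorem}

\begin{example}
A coin shows heads with probability $\frac12+2^{-l}$ in one environment and $\frac12-2^{-l}$ in the other. After each toss, with probability $4^{-l}$, the controller must name the environment. Each toss moves the belief by about $2^{-l}$, and the roughly $4^l$ tosses together move it by a constant. So we can neither cut runs after polynomially many informative steps, nor round the belief to a coarse grid after each step. Instead, our algorithm treats at once all the steps made while the likelihoods stay in a small box.
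\end{example}

\subsection{From parity to optimal stopping}

We use unnormalized beliefs. For $b\in\R_{\ge0}^E$, let $V(q,b):=\sup_\sigma\sum_eb_e\Prb^\sigma_{q,e}[W_e]$. As a function of $b$, it is homogeneous of degree one, non-decreasing, convex and $1$-Lipschitz for the $\ell_1$ norm, and $0\le V\le|b|$. The \emph{slack} of a function $F$ of states and beliefs is
\[
\slk_F(q,a,b):=F(q,b)-\sum_{q'\in Q}F\bigl(q',b\,\delta(q,a,q')\bigr).
\]
The controller may play $a$ and then continue almost optimally, so $\slk_V\ge0$.

A set $S\subseteq E$ is \emph{won at $q$} if it is empty, or if there is a set $\mathcal C$ of state-action pairs, one of them at $q$, with the following property. All $\delta_e$ with $e\in S$ agree on $\mathcal C$ and have $\mathcal C$ as an end component, and the largest $f_e$-label in $\mathcal C$ is even for each $e\in S$. Let $\stp(q,b)$ be the maximum of $\sum_{e\in S}b_e$ over the sets $S$ won at $q$. Define
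\[
V_0:=\stp,\qquad V_{j+1}(q,b):=\max\Bigl\{\stp(q,b),\ \max_{a}\sum_{q'}V_j\bigl(q',b\,\delta(q,a,q')\bigr)\Bigr\}.
\]

\begin{lemma}[Proof~\ref{pf:stop}]\label{lem:stop}
We have $V=\sup_jV_j$. The function $\stp$ is computable in time $2^k\,\mathrm{poly}(n)$ and polynomial space.
\end{lemma}

We need no bound on the rate of this convergence.

\subsection{Measuring information}

Fix a non-empty $S\subseteq E$ and a pair $(q,a)$. Let $p(q')$ be the average of $\delta_e(q,a)(q')$ over $e\in S$. Whenever $p$ occurs, we only consider states $q'$ with $p(q')>0$. Define $s(q')\in\R^S$ and the \emph{information} $I$ of the pair by
\[
1+s(q')_e:=\frac{\delta_e(q,a)(q')}{p(q')},\qquad I:=\sum_{q'}p(q')\,\|s(q')\|_2^2 .
\]
We usually omit the argument $q'$. Note that $\sum p\,s=0$ and $0\le1+s_e\le k$. If $y$ has support $S$ and $F$ is homogeneous, then $\slk_F(q,a,y)=F(q,y)-\sum p\,F(q',y(1+s))$.

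Our potential is $G(b):=\bigl(\sum_e\sqrt{b_e}\bigr)^2$. It is homogeneous and non-decreasing, and $|b|\le G(b)\le k|b|$. Its slack is a weighted sum of squared Hellinger distances, which gives the next bound.

\begin{lemma}[Proof~\ref{pf:G}]\label{lem:G}
If $y$ has support $S$, then $\slk_G(q,a,y)\ge\frac14\,I\cdot\min_{e\in S}y_e$.
\end{lemma}

\subsection{The algorithm}

Let $C\ge3$ be a sufficiently large absolute integer constant, and put
\[
\theta:=\frac1{\lceil10k/\varepsilon\rceil},\qquad r:=\theta^C,\qquad\mu:=r^4,\qquad\kappa:=\frac{\theta^2r^2}{32k^2},\qquad N:=\Bigl\lceil\frac1{\kappa\theta}\Bigr\rceil .
\]
For $b\ge0$ with $\|b\|_\infty=1$, obtain $\lfloor b\rfloor$ by setting the coordinates below $\theta^2$ to zero and rounding the others down to multiples of $\mu$. Let $B$ be the finite set of all such $\lfloor b\rfloor$. Every vector in $B$ has largest coordinate $1$, and its non-zero coordinates are at least $\theta^2$.

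Fix $b\in B$ and let $S$ be its support. We describe nearby beliefs as $b(1+z)$ with $z\in\R^S$. Write $Z_R:=[-R,R]^S$, and define $z\oplus s$ by $1+z\oplus s=(1+z)(1+s)$. A transition $(q,a,q')$ with $p(q')>0$ is \emph{short} if $\|s\|_\infty\le3r$, and \emph{long} otherwise.

The \emph{nodes} are the states and the long transitions. Each node $x$ has a state $q_x$ and a centre $b_x$. Each transition has a target node and a shift $\tilde s$.
\begin{itemize}
\item A state $x=q$ has $(q_x,b_x):=(q,b)$. A long transition $x=(q,a,q')$ has $(q_x,b_x):=(q',b(1+s))$.
\item A short transition $(q,a,q')$ has target $q'$ and shift $\tilde s:=s$. A long transition has itself as target and shift $\tilde s:=0$.
\end{itemize}
For a transition with target $x$ and for $z\in Z_r$, we then have
\begin{equation}\label{eq:target}
b(1+z)(1+s)=b_x(1+z\oplus\tilde s)\qquad\text{and}\qquad z\oplus\tilde s\in Z_{5r}.
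\end{equation}
For a polynomial $P=\sum_\beta P_\beta z^\beta$, let $\|P\|_r:=\sum_\beta|P_\beta|r^{|\beta|}$.

\begin{definition}[Certificate]\label{def:cert}
Let $H$ be a function of states and rational beliefs. An \emph{$H$-certificate at $b$} gives each node $x$ a polynomial $J_x(z)$ of degree at most two such that:
\begin{enumerate}
\item[(a)] all coefficients lie in $[-1/r,1/r]$;
\item[(b)] $J_x(z)\ge H(q_x,b_x(1+z))$ for all nodes $x$ and all $z\in Z_{5r}\cap\mu\Z^S$;
\item[(c)] for every pair $(q,a)$, the polynomial
\[
D(z):=J_q(z)-\sum_{q'}p(q')\,J_{x}(z\oplus\tilde s)
\]
satisfies $\|D-D(0)\|_r\le D(0)$. Here $x$ and $\tilde s$ are the target and shift of $(q,a,q')$.
\end{enumerate}
\end{definition}

These conditions define a rational polytope. Condition (c) implies $D\ge0$ on the whole of $Z_r$. This inequality is exact, so it can be applied any number of times without accumulating error.

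The algorithm starts from $H_0:=\stp$. For $q\in Q$ and $b\in B$, let $h_{t+1}(q,b)$ be the minimum of $J_q(0)$ over all $H_t$-certificates at $b$, rounded up to a multiple of $\mu$. Put $H_{t+1}(q,0):=0$ and, for rational $b\neq0$,
\[
H_{t+1}(q,b):=\max\Bigl\{\stp(q,b),\ \|b\|_\infty\cdot h_{t+1}\bigl(q,\lfloor b/\|b\|_\infty\rfloor\bigr)\Bigr\}.
\]
The output is $H_N(q,b)$. Its accuracy follows from the next two lemmas.

\begin{lemma}[Proof~\ref{pf:upper}]\label{lem:upper}
The functions $H_0,\dots,H_N$ are well defined, and $H_N(q,b)\le V(q,b)+6k\theta|b|$.
\end{lemma}
\begin{proof}[Proof sketch]
We perturb $V$ into a function whose slack dominates both $I$ and the one-step variance of the value. We then smooth it with a kernel whose derivatives are bounded by a multiple of the kernel itself. The Taylor polynomials of the result satisfy (c), since every truncation error is a small fraction of the slack. Each level adds an error of order $r^3$, and the number of levels is of order $r^{-2}$.
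\end{proof}

\begin{lemma}[Proof~\ref{pf:lower}]\label{lem:lower}
We have $V(q,b)\le H_N(q,b)+2k\theta|b|$.
\end{lemma}
\begin{proof}[Proof sketch]
A certificate bounds the payoff of every strategy until the likelihoods leave the box $Z_r$. Leaving the box uses up a fraction $\kappa$ of the potential $G$, so after $N$ levels little remains.
\end{proof}

\section{Lower bounds and undecidability}\label{sec:hard}

In this section all objectives are reachability objectives. The reductions for two environments store the memory of a machine in their likelihood ratio.

\subsection{Simulating counters with two environments}

\begin{definition}[Counter program]
A \emph{counter program} has a capacity $M\in\{1,\infty\}$, counters $1,\dots,m$ that start at $0$, and finitely many locations, including an initial one and a location $\rej$. Each location has a non-empty finite set of \emph{moves} $(\mathit{op},\ell',\ell'')$, where $\mathit{op}$ is $\msf{nop}$, $\msf{inc}_i$, $\msf{dec}_i$ or $\msf{zero}_i$. The only move of $\rej$ is $(\msf{nop},\rej,\rej)$.

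The controller chooses a move. The operations $\msf{inc}_i$ and $\msf{dec}_i$ add $1$ and $-1$ to counter $i$, and the others change nothing. A fair coin then selects $\ell'$ or $\ell''$ as the next location. The move is \emph{legal} if afterwards all counters lie between $0$ and $M$ and, for $\msf{zero}_i$, counter $i$ equals $0$. We require that a legal move is available after every sequence of legal moves.
\end{definition}

A strategy is legal if it only makes legal moves. We write $\tau\in\N\cup\{\infty\}$ for the number of moves made before $\rej$ is reached.

Choose rationals $\gamma\in(0,1)$, $\zeta\in(0,1]$ and $\rho_1,\dots,\rho_m>1$. Put $\pi:=(1-\gamma)/2$ and assume that $(\gamma+\pi)\rho_i^2\le1$ for all $i$. We build an MEMDP with environments $1$ and $2$. Each transition is given a \emph{base probability} $p$ and a \emph{factor} $\rho$, and has probability $p\rho^j$ in environment $j$. Any missing probability goes to a state $\out$.
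\begin{itemize}
\item \emph{Locations.} The locations are states, and their moves are the actions. A move has factor $\rho_i$ for $\msf{inc}_i$, $1/\rho_i$ for $\msf{dec}_i$, and $1$ otherwise. It leads to each of $\ell'$ and $\ell''$ with base probability $\gamma/2$. It leads to the audit state $(i_0,1)$ with base probability $\pi$, or $(1-\zeta)\pi$ if the location is $\rej$. Here $i_0:=i$ for $\msf{zero}_i$, and $i_0:=0$ otherwise.
\item \emph{Audits.} In the state $(i_0,i)$ with $1\le i\le m$, the action \emph{skip} leads to $(i_0,i+1)$ with factor $1$. If $i\ne i_0$, the action \emph{remove} has factor $1/\rho_i$ and leads to $(i_0,i+1)$ if $M=1$, and back to $(i_0,i)$ if $M=\infty$. These transitions have base probability $1$. All states $(i_0,m+1)$ are identified with one state $\fin$.
\item \emph{Payoff.} From $\fin$, environment $1$ moves to the target and environment $2$ to a losing sink. From $\out$ it is the other way round.
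\end{itemize}
The initial state is the initial location, and the prior is $(2/3,1/3)$.

The construction rests on the identity $2\rho-\rho^2=1-(1-\rho)^2$. It shows that a run to $\fin$ contributes most to the prior value when the product of its factors is $1$. In an audit, the controller obtains the product $1$ by removing exactly the contents of the counters. After a first illegal move it cannot do so.

\begin{example}
Take one counter, with $\rho_1=11/10$. Suppose that the counter holds $1$ and the controller plays $\msf{zero}_1$. The audit allows no removal, so it ends with product $11/10$. The run scores $1-1/100$ instead of $1$.
\end{example}

We call $\Delta\in(0,1]$ a \emph{$T$-separation} if $|1-\prod_i\rho_i^{n_i}|\ge\Delta$ for every non-zero $(n_i)\in\Z^m$ with $-M-1\le n_i\le\min(M+1,T)$ for all $i$.

\begin{lemma}[Proof~\ref{pf:sim}]\label{lem:sim}
\begin{enumerate}
\item If some legal strategy has $\Pr[\tau<\infty]\le\chi$, then some strategy of the MEMDP wins with probability at least $\frac12-\frac{\zeta\chi}2$ in each environment.
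\item If every legal strategy has $\Pr[\tau\le T]\ge\xi$ and $\Delta$ is a $T$-separation, then both values of the MEMDP are at most $\frac12-\frac13\gamma^T\xi\min(\zeta/2,\pi\Delta^2)$.
\end{enumerate}
\end{lemma}

\subsection{The gap and threshold problems}

\begin{theorem}[Proof~\ref{pf:hard}]\label{thm:hard}
Under each semantics, the gap problem for reachability is:
\begin{enumerate}
\item $\EXPTIME$-hard with two environments;
\item $\PSPACE$-hard with two environments and unary probabilities;
\item $\PSPACE$-hard with unary probabilities and unary precision, when $k$ is part of the input.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof sketch]
For the first item, a counter program of capacity $1$ simulates a public-coin verifier that uses polynomial space and exponential time. Factors exponentially close to $1$ let the simulation last long enough. The second item evaluates a quantified Boolean formula, with factors built from small primes. The third uses one environment per clause.
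\end{proof}

\begin{theorem}[Proof~\ref{pf:undec}]\label{thm:undec}
Under each semantics, deciding whether the reachability value of a two-environment MEMDP is at least $1/2$ is $\Pi^0_1$-complete, and hence undecidable. It is also undecidable whether some strategy wins with probability at least $1/2$ in both environments. This holds even if all probabilities come from a fixed finite set.
\end{theorem}

An environment can be duplicated without changing the values, so the results for two environments hold for every fixed $k\ge2$. Theorems~\ref{thm:BR}, \ref{thm:algo}, \ref{thm:hard} and~\ref{thm:undec} together give Table~\ref{tab}.

\section{Dirac-preserving POMDPs}\label{sec:pomdp}

A POMDP has finite sets $Q$, $A$ and $\Omega$ of states, actions and observations, and a rational transition function $\delta\colon Q\times A\to\Dist(\Omega\times Q)$. The initial state is drawn from a given belief, and strategies see only actions and observations. The POMDP is \emph{Dirac-preserving}~\cite{BR26}, or \emph{posterior-deterministic}~\cite{FGKPV26}, if for each $(q,a,o)$ at most one state $q'$ has $\delta(q,a)(o,q')>0$. In~\cite{BR26} the initial state also emits an observation; that case is handled by splitting the initial belief accordingly.

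\begin{theorem}[Proof~\ref{pf:pomdp}]\label{thm:pomdp}
The gap problem for Dirac-preserving POMDPs, with a parity objective given by an arbitrary labelling of the states, is $\EXPTIME$-complete. Hardness holds for reachability.
\end{theorem}
\begin{proof}[Proof sketch]
The translation of~\cite{BR26} produces exponentially many states but only $|Q|$ environments, and the running time in Theorem~\ref{thm:algo} is polynomial in the number of states. Labels that are not observable become objectives that depend on the environment.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AM12} P.~D. Azar and S.~Micali. Rational proofs. In \emph{STOC}, 2012.
\bibitem{BH23} U.~Boker and G.~Hefetz. On the comparison of discounted-sum automata with multiple discount factors. arXiv:2301.04086, 2023.
\bibitem{BR26} B.~Bordais and J.-F. Raskin. Multi-environment MDPs with prior and universal semantics. arXiv:2602.10938, 2026.
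\bibitem{BPSTJ26} E.~M. Bovy, C.~Probine, M.~Suilen, U.~Topcu, and N.~Jansen. On the complexity gap between POMDPs and multi-environment POMDPs. arXiv:2610.15010, 2026.
\bibitem{BCCHM26} L.~Brice, F.~Cano, K.~Chatterjee, T.~A. Henzinger, and S.~Muroya. Multi-environment POMDPs with finite-horizon objectives. arXiv:2605.07537, 2026.
\bibitem{Bri50} G.~W. Brier. Verification of forecasts expressed in terms of probability. \emph{Monthly Weather Review}, 78, 1950.
\bibitem{CCKNR20} K.~Chatterjee, M.~Chmel\'ik, D.~Karkhanis, P.~Novotn\'y, and A.~Royer. Multiple-environment Markov decision processes: efficient analysis and applications. In \emph{ICAPS}, 2020.
\bibitem{CDRS25} K.~Chatterjee, L.~Doyen, J.-F. Raskin, and O.~Sankur. The value problem for multiple-environment MDPs with parity objective. In \emph{ICALP}, 2025. arXiv:2504.15960.
\bibitem{CFLS97} A.~Condon, J.~Feigenbaum, C.~Lund, and P.~Shor. Random debaters and the hardness of approximating stochastic functions. \emph{SIAM J. Comput.}, 26, 1997.
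\bibitem{dA97} L.~de Alfaro. \emph{Formal Verification of Probabilistic Systems}. PhD thesis, Stanford University, 1997.
\bibitem{FGKPV26} N.~Fijalkow, A.~Ghosh, R.~Kniazev, G.~A. P\'erez, and P.~Vandenhove. Approximating the reachability value of posterior-deterministic POMDPs. arXiv:2602.07473, 2026.
\bibitem{FL93} L.~Fortnow and C.~Lund. Interactive proof systems and alternating time-space complexity. \emph{Theoret. Comput. Sci.}, 113(1):55--73, 1993.
\bibitem{Kie18} S.~Kiefer. On computing the total variation distance of hidden Markov models. arXiv:1804.06170, 2018.
\bibitem{Kry00} N.~V. Krylov. On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probab. Theory Related Fields}, 117, 2000.
\bibitem{KECM21} J.~Kwon, Y.~Efroni, C.~Caramanis, and S.~Mannor. RL for latent MDPs: regret guarantees and a lower bound. arXiv:2102.04939, 2021.
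\bibitem{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{PT87} C.~H. Papadimitriou and J.~N. Tsitsiklis. The complexity of Markov decision processes. \emph{Math. Oper. Res.}, 12(3):441--450, 1987.
\bibitem{RS14} J.-F. Raskin and O.~Sankur. Multiple-environment Markov decision processes. In \emph{FSTTCS}, 2014. arXiv:1405.4733.
\bibitem{Sha92} A.~Shamir. IP = PSPACE. \emph{J. ACM}, 39, 1992.
\bibitem{SVJ24} M.~Suilen, M.~van der Vegt, and S.~Junges. A PSPACE algorithm for almost-sure Rabin objectives in multi-environment MDPs. In \emph{CONCUR}, 2024.
\end{thebibliography}

\appendix
\section{Complements on Section~\ref{sec:algo}}

We write $\Os(X)$ for a quantity of size at most $\theta^{-c}X$, where $c$ is an absolute constant that depends neither on the input nor on $C$. Since $k\le1/(10\theta)$, constants and fixed powers of $k$ are $\Os(1)$. We choose $C$ last, so that each of the finitely many $\Os(r)$ terms below is as small as needed. Note that $N=\Os(r^{-2})$.

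\subsection{Proof of Lemma~\ref{lem:stop}}\label{pf:stop}

If $S$ is won at $q$ with witness $\mathcal C$, then playing the actions of $\mathcal C$ uniformly at random wins almost surely in each $e\in S$. So $\stp\le V$. Since $\slk_V\ge0$, induction gives $V_j\le V$ for all $j$.

For the converse, assume $|b|=1$ and fix $\sigma$. Let $\Prb_e:=\Prb^\sigma_{q,e}$ and $\Prb:=\sum_eb_e\Prb_e$. Let $q_j$ be the state and $b^j$ the posterior on $E$ after $j$ steps, and let $b^\infty_e:=b_e\,d\Prb_e/d\Prb$. Then $b^j_e$ is the conditional expectation of $b^\infty_e$ given the first $j$ steps. Hence $b^j\to b^\infty$ holds $\Prb$-almost surely.

Let $\mathcal C$ be the random set of pairs seen infinitely often. Let $\mathcal A_e$ be the event that $\mathcal C$ is an end component of $\delta_e$ and that, for each pair in $\mathcal C$, the empirical distribution of its successors converges to the one given by $\delta_e$. We have $\Prb_e[\mathcal A_e]=1$, by the strong law of large numbers and the basic property of end components~\cite{dA97}. So, $\Prb$-almost surely, $\mathcal A_e$ holds for every $e$ with $b_e^\infty>0$. In particular, all these environments agree on $\mathcal C$.

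Let $S$ be the set of those $e$ for which $b_e^\infty>0$ and the run belongs to $W_e$. Almost surely, $S$ is won at $q_j$ for all large $j$, so $\liminf_j\stp(q_j,b^j)\ge\sum_{e\in S}b^\infty_e$. By Fatou's lemma,
\[
\sum_eb_e\Prb_e[W_e]=\Exp\Bigl[\sum_{e\in S}b^\infty_e\Bigr]\le\liminf_j\Exp\bigl[\stp(q_j,b^j)\bigr].
\]
By induction on $j$ and homogeneity, $\Exp[\stp(q_j,b^j)]\le V_j(q,b)$ for every strategy. Hence $V\le\sup_jV_j$.

To compute $\stp$, enumerate the non-empty sets $S$. Keep only the pairs on which the environments of $S$ agree, and compute the maximal end components, which takes polynomial time~\cite{dA97}. If in one of them the largest $f_e$-label is odd for some $e\in S$, delete its states with that label, and repeat. No pair of a witness is ever deleted, and the components that remain at the end are witnesses.\qed

\subsection{Proof of Lemma~\ref{lem:G}}\label{pf:G}

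Abbreviate $\delta_e(q,a)(q')$ by $d_e$, and let $e$ and $e'$ range over $S$. Expanding the square in $G$ gives
\[
\slk_G(q,a,y)=\sum_{e,e'}\sqrt{y_ey_{e'}}\Bigl(1-\sum_{q'}\sqrt{d_ed_{e'}}\Bigr)
=\frac12\sum_{e,e'}\sqrt{y_ey_{e'}}\sum_{q'}\bigl(\sqrt{d_e}-\sqrt{d_{e'}}\bigr)^2 .
\]
Since $d_e\le|S|p$, we have $(\sqrt{d_e}+\sqrt{d_{e'}})^2\le4|S|p$. Therefore
\[
p\|s\|_2^2=\frac1p\sum_e(d_e-p)^2=\frac1{2|S|p}\sum_{e,e'}(d_e-d_{e'})^2\le2\sum_{e,e'}\bigl(\sqrt{d_e}-\sqrt{d_{e'}}\bigr)^2 .
\]
Summing over $q'$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:upper}}\label{pf:upper}

\paragraph{A function with large slack.}
Let $\psi(v):=v+\theta v(1-v)$, which is increasing and $2$-Lipschitz on $[0,1]$. For $y\ne0$, define
\[
\nu(q,y):=V(q,y)/|y|,\qquad F(q,y):=|y|\,\psi(\nu(q,y))+\theta G(y),
\]
and let $F(q,0):=0$. Then $F$ is homogeneous, and $V\le F\le V+(k+\frac14)\theta|y|$. It is also non-decreasing in $y$. Indeed, its first term equals $(1+\theta)V-\theta V^2/|y|$, which is non-decreasing in $|y|$ and in $V\in[0,|y|]$.

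\begin{lemma}\label{lem:strict}
Let $y$ have support $S\ne\emptyset$, and fix $(q,a)$. Then $\slk_F(q,a,y)\ge\frac\theta4I\min_{e\in S}y_e$, and
\[
|y|\sum_{\text{short}}p\,\bigl(\nu(q',y)-\nu(q,y)\bigr)^2\le\frac4\theta\,\slk_F(q,a,y)+18\,|y|\,I .
\]
\end{lemma}
\begin{proof}
Write $\nu:=\nu(q,y)$ and $\nu':=\nu(q',y(1+s))$. The numbers $p_y(q'):=p\,|y(1+s)|/|y|$ sum to $1$, and $\slk_V\ge0$ says that $\sum p_y(\nu'-\nu)\le0$. Moreover $\psi(\nu')=\psi(\nu)+\psi'(\nu)(\nu'-\nu)-\theta(\nu'-\nu)^2$, with $\psi'\ge0$. Hence
\[
\slk_F(q,a,y)\ge\theta|y|\sum p_y\,(\nu'-\nu)^2+\theta\,\slk_G(q,a,y).
\]
The first claim follows from Lemma~\ref{lem:G}.

For a short transition, $p_y\ge p/2$. Also, replacing $y$ by $y(1+s)$ multiplies each of $V(q',y)$ and $|y|$ by a factor in $[1-\|s\|_\infty,1+\|s\|_\infty]$. So $|\nu'-\nu(q',y)|\le3\|s\|_\infty$. Thus $p\,(\nu(q',y)-\nu)^2\le4p_y(\nu'-\nu)^2+18p\|s\|_2^2$, which gives the second claim.
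\end{proof}

\paragraph{Smoothing.}
Let $K_1(u):=\theta^{-1}e^{u/\theta}(1+e^{u/\theta})^{-2}$ be the logistic density of scale $\theta$. It is even and at most $\theta^{-1}e^{-|u|/\theta}$. It satisfies $|K_1'|\le K_1/\theta$, and its first four derivatives are $\Os(K_1)$ pointwise. Let $u$ be a random vector with independent coordinates of density $K_1$. Then $\Exp\,e^{u_e}\ge1$ and $\Exp|e^{u_e}-1|\le2\theta/(1-\theta)\le3\theta$. Consequently $\Exp\min_ee^{u_e}\ge1-3k\theta\ge\frac12$.

Define $U(q,b):=\Exp\,F(q,be^u)$. This function is homogeneous and non-decreasing in $b$, and
\begin{equation}\label{eq:U}
V(q,b)\le U(q,b)\le V(q,b)+5k\theta|b| .
\end{equation}
The first inequality follows from $F\ge V$, Jensen's inequality and monotonicity. The second follows from the upper bound on $F$ and the Lipschitz property of $V$.

Now fix $b\in B$ with support $S$, and let $K$ be the density of $u$ on $\R^S$. For $\varphi\colon\R^S\to\R$ with $\|\varphi\|:=\Exp|\varphi(u)|<\infty$, put
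\[
\widehat\varphi(z):=\Exp\,\varphi(u+\ln(1+z))=\int K(u-\ln(1+z))\,\varphi(u)\,du .
\]
For $z\in Z_{5r}$ we have $K(u-\ln(1+z))\le e^{10kr/\theta}K(u)\le3K(u)$. Differentiating under the integral therefore gives
\begin{equation}\label{eq:der}
\partial^\beta\widehat\varphi(z)=\Os(\|\varphi\|)\qquad\text{for }|\beta|\le4\text{ and }z\in Z_{5r}.
\end{equation}
Let $\Pi$ map a function to its Taylor polynomial of degree two at $0$. For a node $x$, let $\varphi_x(u):=F(q_x,b_xe^u)$. Then $\|\varphi_x\|=\Os(1)$ and $\widehat\varphi_x(z)=U(q_x,b_x(1+z))$.

\begin{lemma}\label{lem:taylor}
The polynomials $\Pi\widehat\varphi_x$ satisfy condition (c) of Definition~\ref{def:cert}.
\end{lemma}
\begin{proof}
Fix $(q,a)$ and let $g(u):=\slk_F(q,a,be^u)\ge0$. We first show that
\begin{equation}\label{eq:dom}
I+\sum_{\text{short}}p\,\|\varphi_{q'}-\varphi_q\|^2=\Os(\|g\|).
\end{equation}
The coordinates of $b$ in $S$ are at least $\theta^2$, so Lemma~\ref{lem:strict} gives $\|g\|\ge\theta^3I/8$. With $y:=be^u$, we have $|\varphi_{q'}(u)-\varphi_q(u)|\le2|y|\,|\nu(q',y)-\nu(q,y)|$. By the Cauchy--Schwarz inequality,
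\[
\|\varphi_{q'}-\varphi_q\|^2\le4\,\Exp|y|\cdot\Exp\bigl[|y|\,(\nu(q',y)-\nu(q,y))^2\bigr].
\]
Since $\Exp|y|\le2k$, the second part of Lemma~\ref{lem:strict} now gives~\eqref{eq:dom}.

By~\eqref{eq:target}, $\widehat g(z)=\widehat\varphi_q(z)-\sum p\,\widehat\varphi_x(z\oplus\tilde s)$. So the polynomial $D$ of condition (c) is
\[
D=\Pi\widehat g+\sum_{\text{short}}p\,\Lambda(\varphi_{q'},s),\qquad\text{where}\quad
\Lambda(\varphi,s):=\Pi[\widehat\varphi(\cdot\oplus s)]-(\Pi\widehat\varphi)(\cdot\oplus s).
\]
The long transitions contribute no such term, because their shift is $0$.

We estimate $\Lambda(\varphi,s)$ for $s\in Z_{3r}$. Let $R:=\widehat\varphi-\Pi\widehat\varphi$. The map $z\mapsto z\oplus s=s+(1+s)z$ is affine, so $\Lambda(\varphi,s)=\Pi[R(\cdot\oplus s)]$. Its coefficient of $z^\beta$ is $(1+s)^\beta\partial^\beta R(s)/\beta!$. By~\eqref{eq:der} and Taylor's theorem, this coefficient is
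\[
\Os\bigl(\|\varphi\|\,\|s\|_2^{3-|\beta|}\bigr)\quad\text{if }|\beta|\le1,\qquad
\frac{s\cdot\nabla\partial^\beta\widehat\varphi(0)}{\beta!}+\Os\bigl(\|\varphi\|\,\|s\|_2^2\bigr)\quad\text{if }|\beta|=2 .
\]
Let $L(\varphi,s):=\sum_{|\beta|=2}(s\cdot\nabla\partial^\beta\widehat\varphi(0))\,z^\beta/\beta!$. This expression is bilinear in $\varphi$ and $s\in\R^S$, and
\[
\|L(\varphi,s)\|_r=\Os(r^2\|\varphi\|\,\|s\|_2),\qquad
\|\Lambda(\varphi,s)-L(\varphi,s)\|_r=\Os(r\|\varphi\|\,\|s\|_2^2),
\]
where the second estimate is for $s\in Z_{3r}$. By bilinearity,
\[
\sum_{\text{short}}p\,L(\varphi_{q'},s)=\sum_{\text{short}}p\,L(\varphi_{q'}-\varphi_q,s)+L\Bigl(\varphi_q,\sum_{\text{short}}p\,s\Bigr).
\]
Since $\sum p\,s=0$ and long transitions have $\|s\|_2>r$, we get $\|\sum_{\text{short}}p\,s\|_2\le\sum_{\text{long}}p\|s\|_2\le I/r$. Using also $\|\varphi\|\,\|s\|_2\le\|\varphi\|^2+\|s\|_2^2$ and~\eqref{eq:dom}, we obtain
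\[
\|D-\Pi\widehat g\|_r=\Os\Bigl(rI+r^2\sum_{\text{short}}p\,\|\varphi_{q'}-\varphi_q\|^2\Bigr)=\Os(r\|g\|).
\]
Finally, $\widehat g(0)=\|g\|$ because $g\ge0$, and $\|\Pi\widehat g-\widehat g(0)\|_r=\Os(r\|g\|)$ by~\eqref{eq:der}. So $D$ differs from the constant $\|g\|$ by at most $\|g\|/2$ in the norm $\|\cdot\|_r$, for $C$ large enough. Condition (c) follows.
\end{proof}

\paragraph{The induction.}
By~\eqref{eq:der}, there is $\eta_0=\Os(r^3)$ such that $|\widehat\varphi_x-\Pi\widehat\varphi_x|\le\eta_0$ on $Z_{5r}$, for all $b\in B$ and all nodes $x$. Let $\eta_1:=\eta_0+\mu$. Then $N\eta_1=\Os(r)$, so we may assume $N\eta_1\le\theta$. We show by induction on $t\le N$ that $H_t$ is well defined and that
\[
H_t(q,b)\le U(q,b)+t\eta_1|b| .
\]
For $t=0$ this holds because $\stp\le V\le U$. Assume it for some $t<N$, fix $b\in B$, and let
\[
J_x(z):=\Pi\widehat\varphi_x(z)+t\eta_1|b_x(1+z)|+\eta_0 .
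\]
The coefficients are $\Os(1)$, so (a) holds. The induction hypothesis gives (b). The last two terms contribute nothing to $D$, by~\eqref{eq:target} and because $\sum p=1$ and $\sum p\,s=0$. So (c) follows from Lemma~\ref{lem:taylor}.

Thus a certificate exists, and $h_{t+1}(q,b)\le J_q(0)+\mu\le U(q,b)+(t+1)\eta_1|b|$, as $|b|\ge1$. The bound extends to $H_{t+1}$ at every rational belief, since $U$ is homogeneous, non-decreasing and at least $\stp$, and since rounding only decreases coordinates. Taking $t=N$ and using~\eqref{eq:U} proves Lemma~\ref{lem:upper}.\qed

\subsection{Proof of Lemma~\ref{lem:lower}}\label{pf:lower}

Let $\lambda_t:=\theta+(1-\kappa)^t$. We show by induction on $t\le N$ that
\begin{equation}\label{eq:inv}
V(q,b)\le H_t(q,b)+\lambda_tG(b)\qquad\text{for all $q$ and all rational $b\ge0$.}
\end{equation}
This suffices, since $\lambda_N\le\theta+e^{-1/\theta}\le2\theta$ and $G(b)\le k|b|$. For $t=0$ it follows from $V\le|b|\le G$. Assume~\eqref{eq:inv} for some $t<N$.

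\paragraph{Beliefs in the grid.}
Let $b\in B$ have support $S$, and let $(J_x)$ be an $H_t$-certificate at $b$. Round any $z\in Z_{5r}$ down to the grid $\mu\Z^S$. By (a), this changes $J_x(z)$ by $\Os(\mu/r)$. It changes $V$ and $\stp$ at $b_x(1+z)$ by $\Os(\mu)$, and it does not increase $G$ there. So (b), \eqref{eq:inv} and $H_t\ge\stp$ give some $\eta=\Os(r^3)$ such that, for all nodes $x$ and all $z\in Z_{5r}$,
\begin{align}
V(q_x,b_x(1+z))&\le J_x(z)+\eta+\lambda_tG(b_x(1+z)),\label{eq:exit}\\
\stp(q_x,b_x(1+z))&\le J_x(z)+\eta.\label{eq:obst}
\end{align}
For $z\ge-1$, define
\[
\Phi(z):=G(b(1+z))+\frac{\theta^2}{32}\bigl(\|z\|_2^2-r^2\bigr).
\]
Then $\Phi\ge0$ on $Z_r$, and $\Phi(z)\ge G(b(1+z))$ outside $Z_r$. Fix $z\in Z_r$ and a pair $(q,a)$. The coordinates of $b(1+z)$ in $S$ are at least $\theta^2/2$, so Lemma~\ref{lem:G} gives $\slk_G(q,a,b(1+z))\ge\theta^2I/8$. Since $\sum p\,s=0$, we also have $\sum p\|z\oplus s\|_2^2-\|z\|_2^2=\sum p\|(1+z)s\|_2^2\le4I$. Hence
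\begin{equation}\label{eq:Phi}
\sum p\,\Phi(z\oplus s)\le\Phi(z).
\end{equation}

We claim that, for all $j$, all $q$ and all $z\in Z_r$,
\begin{equation}\label{eq:claim}
V_j(q,b(1+z))\le J_q(z)+\eta+\lambda_t\Phi(z).
\end{equation}
By~\eqref{eq:obst}, the right-hand side is at least $\stp(q,b(1+z))$, which covers $j=0$. For the step from $j$ to $j+1$, consider a transition $(q,a,q')$ with target $x$, and let $z':=z\oplus s$. Then
\[
V_j(q',b(1+z'))\le J_x(z\oplus\tilde s)+\eta+\lambda_t\Phi(z').
\]
Indeed, a long transition has $\|z'\|_\infty>3r(1-r)-r>r$. So if $z'\in Z_r$, the transition is short, and this is the induction hypothesis. If $z'\notin Z_r$, it follows from $V_j\le V$, \eqref{eq:target} and~\eqref{eq:exit}. Averaging with weights $p$, and using $D(z)\ge0$ and~\eqref{eq:Phi}, proves~\eqref{eq:claim} for $j+1$.

Now take $z=0$ and apply Lemma~\ref{lem:stop}. Since $G(b)\le k^2$, we have $\Phi(0)=G(b)-\kappa k^2\le(1-\kappa)G(b)$. Minimizing over certificates gives
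\begin{equation}\label{eq:grid}
V(q,b)\le h_{t+1}(q,b)+\eta+(1-\kappa)\lambda_tG(b)\qquad\text{for all }b\in B.
\end{equation}

\paragraph{Arbitrary beliefs.}
By homogeneity, assume $\|b\|_\infty=1$. Let $\omega$ be the sum of $\sqrt{b_e}$ over the coordinates with $b_e<\theta^2$. These coordinates sum to at most $\theta\omega$, and $G(b)-G(\lfloor b\rfloor)\ge\omega$. Therefore
\[
V(q,b)\le V(q,\lfloor b\rfloor)+k\mu+\theta\bigl(G(b)-G(\lfloor b\rfloor)\bigr).
\]
For $C$ large enough, $\eta+k\mu\le\kappa\theta\le\kappa\theta\,G(\lfloor b\rfloor)$. Moreover $\kappa\theta+(1-\kappa)\lambda_t=\lambda_{t+1}\ge\theta$. Applying~\eqref{eq:grid} to $\lfloor b\rfloor$ gives
\[
V(q,b)\le h_{t+1}(q,\lfloor b\rfloor)+\lambda_{t+1}G(\lfloor b\rfloor)+\theta\bigl(G(b)-G(\lfloor b\rfloor)\bigr)\le H_{t+1}(q,b)+\lambda_{t+1}G(b).
\]
This completes the induction.\qed

\subsection{Proof of Theorem~\ref{thm:algo}}\label{pf:algo}

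For a prior $b$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $|H_N(q,b)-V(q,b)|\le6k\theta\le\varepsilon$.

Each number $h_{t+1}(q,b)$ is the rounded optimum of a linear program. To express (c), we use one extra variable for the absolute value of each non-constant coefficient of each $D$. The program then has $\mathrm{poly}(n)$ variables and $\mathrm{poly}(n)(k/\varepsilon)^{O(k)}$ constraints. Its entries have $\mathrm{poly}(n)$ bits, whatever the level $t$, because $h_t$ is a multiple of $\mu$ of absolute value at most $1/r$.

\emph{Time.} We tabulate $h_1,\dots,h_N$ on $Q\times B$. We have $N=(k/\varepsilon)^{O(1)}$ and $|B|=(k/\varepsilon)^{O(k)}$, and linear programming takes polynomial time. With Lemma~\ref{lem:stop}, this gives the time bound.

\emph{Space.} The optimum is attained at a vertex of the polytope, and a vertex is determined by $\mathrm{poly}(n)$ constraints. We enumerate the tuples of constraints, solve the corresponding linear system, and test its solution against all constraints. Whenever a value of $h_t$ is needed, we recompute it recursively. Each level of the recursion uses $\mathrm{poly}(n)$ space, and the depth is $N$.

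\emph{Universal value.} Every prior is within $\ell_1$ distance $\varepsilon/2$ of one whose entries are multiples of $1/\lceil4k/\varepsilon\rceil$. There are $(k/\varepsilon)^{O(k)}$ such priors. We approximate the prior value of each within $\varepsilon/2$ and take the minimum. By Theorem~\ref{thm:BR} and the Lipschitz property of $V$, the result is within $\varepsilon$ of the universal value.\qed

\section{Complements on Section~\ref{sec:hard}}

\subsection{Proof of Lemma~\ref{lem:sim}}\label{pf:sim}

The assumption $(\gamma+\pi)\rho_i^2\le1$ ensures that the MEMDP is well defined. Fix a strategy $\sigma$, and let $\Prb_1$ and $\Prb_2$ be its measures in the two environments. Let $\Prb_0$ be its measure when the base probabilities are used, again with the missing probability going to $\out$. For a finite run that ends on reaching $\fin$, let $\rho$ be the product of its factors. Its probability under $\Prb_j$ is $\rho^j$ times its probability under $\Prb_0$. Writing $\fin$ for the event of reaching that state, we get
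\begin{equation}\label{eq:score}
2\Prb_1[\fin]-\Prb_2[\fin]=\Exp_0\bigl[\mathbf 1_{\fin}\bigl(1-(1-\rho)^2\bigr)\bigr].
\end{equation}
Environment $1$ is won with probability $\Prb_1[\fin]$, and environment $2$ with probability at most $1-\Prb_2[\fin]$. So the prior value of $\sigma$ is at most $\frac13+\frac13(2\Prb_1[\fin]-\Prb_2[\fin])$.

On runs that have only visited locations, $\sigma$ is a strategy of the program, possibly not legal. Write $\Pr$ and $\Exp$ for its law in the program, and number the moves from $0$. Under $\Prb_0$, a program history of $t$ moves occurs with $\gamma^t$ times its probability under $\Pr$. Hence
\begin{equation}\label{eq:audit}
\Prb_0[\text{an audit starts}]=\sum_{t\ge0}\gamma^t\pi\bigl(1-\zeta\Pr[\tau\le t]\bigr)=\frac12-\frac\zeta2\,\Exp[\gamma^\tau].
\end{equation}
Suppose that an audit starts with counter values $c_i$, and finishes after $d_i$ removals for each $i$. Then $\rho=\prod_i\rho_i^{c_i-d_i}$. The controller can choose any integers $0\le d_i\le M$, subject to $d_i=0$ if the audited move is $\msf{zero}_i$.

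\emph{Item 1.} Follow the given legal strategy, and choose $d=c$ in each audit. Legality makes this possible. Then $\rho=1$ on all runs to $\fin$, and audits always finish under $\Prb_0$. So $\Prb_1[\fin]=\Prb_2[\fin]=\Prb_0[\fin]$, and by~\eqref{eq:audit} this number lies in $[\frac12-\frac{\zeta\chi}2,\frac12]$.

In environment $2$, each move leads to another location with probability at most $\gamma\max_i\rho_i^2<1$. So the run reaches $\fin$ or $\out$ almost surely, and it wins with probability $1-\Prb_2[\fin]\ge\frac12$.

\emph{Item 2.} Let $\iota$ be the index of the first illegal move, and suppose $\iota<T$. That move is not made at $\rej$, so it is audited with base probability $\pi$. In this audit, $c-d\ne0$ for every possible $d$, and $-M-1\le c_i-d_i\le\min(M+1,T)$. So the audit contributes at most $1-\Delta^2$ to the integrand of~\eqref{eq:score}. This remains true if it never finishes, since it then contributes $0$. Every other audit contributes at most $1$. By~\eqref{eq:audit},
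\begin{align*}
2\Prb_1[\fin]-\Prb_2[\fin]
&\le\frac12-\frac\zeta2\,\Exp[\gamma^\tau]-\pi\Delta^2\,\Exp[\gamma^\iota\mathbf 1_{\iota<T}]\\
&\le\frac12-\gamma^T\min(\zeta/2,\pi\Delta^2)\,\Pr[\tau\le T\text{ or }\iota<T].
\end{align*}
Consider the legal strategy that follows $\sigma$ until $\sigma$ picks an illegal move, and plays arbitrary legal moves from then on. Comparing with it shows that the last probability is at least $\xi$. This bounds the prior value as claimed, and the universal value is at most the prior value.\qed

\subsection{Proof of Theorem~\ref{thm:hard}}\label{pf:hard}

\paragraph{Item 1.}
We use the following theorem of Fortnow and Lund~\cite{FL93}: every language in $\EXPTIME$ has an interactive proof system whose verifier uses public coins, polynomial space and exponential time. Such a verifier is a Turing machine whose steps are deterministic, toss a coin that the prover sees, or receive a bit from the prover. By using a clock, and taking the majority of a constant number of sequential repetitions, we may assume the following. The verifier halts within exponentially many steps on every branch. On positive inputs, some prover is rejected with probability at most $1/10$. On negative inputs, every prover is rejected with probability at least $9/10$.

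Fix an input and take the work tape to be binary, with $m$ cells. We simulate the verifier by a counter program of capacity $1$, with one counter per cell. Its locations record the control state and the head positions, so there are polynomially many. To read cell $i$, the controller chooses between $\msf{zero}_i$, and $\msf{dec}_i$ followed by $\msf{inc}_i$. Exactly one of these is legal, and the choice is recorded in the location. A cell that has been read is rewritten with $\msf{inc}_i$, $\msf{dec}_i$ or $\msf{nop}$. The prover's bits are choices of the controller, and the verifier's coins are those of the program. Rejection leads to $\rej$, and acceptance leads to a location that loops with $\msf{nop}$.

Legal strategies correspond to provers. The simulation ends within $T$ moves, for some integer $T\ge2$ with polynomially many bits. Take
\[
\gamma:=1-\frac1{2T},\qquad\rho_i:=1+\frac{8^{-i}}T,\qquad\Delta:=\frac{8^{-m}}{10T},\qquad\zeta:=2\pi\Delta^2 .
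\]
Then $\pi=1/(4T)$ and $\gamma^T\ge\frac12$. Also $(\gamma+\pi)\rho_i^2\le e^{-1/(4T)}e^{1/(4T)}=1$.

To see that $\Delta$ is a $T$-separation, let $(n_j)$ be non-zero with $|n_j|\le2$, and let $i$ be least with $n_i\ne0$. Then
\[
\Bigl|\sum_jn_j\ln\rho_j\Bigr|\ge\frac{8^{-i}}{2T}-\sum_{j>i}\frac{2\cdot8^{-j}}T\ge\frac{3}{14}\cdot\frac{8^{-i}}T\ge2\Delta ,
\]
and $|1-e^v|\ge\min(|v|,1)/2$ for every real $v$.

All these numbers have polynomially many bits. By Lemma~\ref{lem:sim}, both values are at least $\frac12-\frac\zeta{20}$ on positive inputs and at most $\frac12-\frac{3\zeta}{40}$ on negative inputs. So we take $\alpha:=\frac12-\frac\zeta{20}$ and $\varepsilon:=\frac\zeta{40}$.

\paragraph{Item 2.}
Consider a quantified Boolean formula with $m$ variables and a matrix in conjunctive normal form. A program of capacity $1$ sets the counters in the order of the quantifiers. The controller chooses the existential values, and coins choose the universal ones. Then, for each clause, the controller either goes to $\rej$ or selects a literal and confirms it by a reading as in item 1. After the last clause the program loops with $\msf{nop}$.

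If the formula is true, some legal strategy never reaches $\rej$. If it is false, every legal strategy reaches $\rej$ within $T$ moves with probability at least $2^{-m}$, where $T$ is polynomial.

Let $P_1<\dots<P_m$ be the first $m$ primes from $11$ on; their values are polynomial in $m$. Take $\gamma:=\frac12$, $\zeta:=1$ and $\rho_i:=P_i/(P_i-1)$. Then $(\gamma+\pi)\rho_i^2\le\frac34\cdot\frac{121}{100}<1$, and all probabilities can be written in unary. For $(n_i)\ne0$ we have $\prod_i\rho_i^{n_i}\ne1$, because the largest $P_i$ with $n_i\ne0$ does not cancel. If all $|n_i|\le2$, this product has denominator at most $\prod_iP_i^2$. So $\Delta:=\prod_iP_i^{-2}$ is a $T$-separation. Lemma~\ref{lem:sim} now gives a gap with $\alpha=\frac12$ and an $\varepsilon$ with polynomially many bits.

\paragraph{Item 3.}
We hide a clause in the environment, as in~\cite{PT87}, and obtain the gap from an interactive proof, in the spirit of~\cite{CFLS97}. By~\cite{Sha92}, every language in $\PSPACE$ has a polynomial-time public-coin interactive proof with perfect completeness and soundness error at most $\frac12$.

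Apply the Cook--Levin reduction to the verifier's final test, and let the prover choose the auxiliary variables last. We get a formula with $k$ clauses whose variables are set in order, each by the prover or by a fair coin. On positive inputs the prover can satisfy all clauses surely. On negative inputs, for every prover, some clause fails with probability at least $\frac12$.

The MEMDP has one environment per clause and a uniform prior. It sets the variables in order, with the controller as prover. After each assignment it moves to the target if that assignment satisfies the clause of the current environment, and to the next variable otherwise. After the last variable it loses. All probabilities are $0$, $\frac12$ or $1$.

Until the target is reached, the controller sees only the assignments and its own actions. So a strategy is a prover, and it wins in an environment with the probability that this prover satisfies the corresponding clause. Both values are therefore $1$ on positive inputs, and at most $1-\frac1{2k}$ on negative inputs. We take $\varepsilon:=\frac1{4k}$ and $\alpha:=1-\varepsilon$.\qed

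\subsection{Proof of Theorem~\ref{thm:undec}}\label{pf:undec}

The value is at least $\frac12$ if and only if, for every $j\ge2$, the approximation within $1/j$ given by Theorem~\ref{thm:algo} is at least $\frac12-\frac1j$. So the problem is in $\Pi^0_1$.

Non-halting of a deterministic two-counter machine started with zero counters is $\Pi^0_1$-complete~\cite{Min67}. View such a machine as a counter program of capacity $\infty$ whose halting location is $\rej$. A conditional instruction offers the two moves $\msf{zero}_i$ and $\msf{dec}_i$, exactly one of which is legal. The only legal strategy follows the run of the machine. Take
\[
\gamma:=\tfrac12,\qquad\zeta:=1,\qquad\rho_1:=\tfrac{11}{10},\qquad\rho_2:=\tfrac{13}{12}.
\]
The probabilities of the resulting MEMDP belong to a fixed finite set.

If the machine does not halt, item 1 of Lemma~\ref{lem:sim} gives a strategy that wins with probability at least $\frac12$ in both environments. So both values are at least $\frac12$.

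Suppose that it halts after $T$ moves. The numbers $\rho_1^{n_1}\rho_2^{n_2}$ with $n_1,n_2\le T$ and $(n_1,n_2)\ne(0,0)$ are different from $1$, and only finitely many of them exceed $\frac12$. So a $T$-separation exists. By item 2 of Lemma~\ref{lem:sim} with $\xi=1$, both values are strictly less than $\frac12$.\qed

\section{Complements on Section~\ref{sec:pomdp}}

\subsection{Proof of Theorem~\ref{thm:pomdp}}\label{pf:pomdp}

An MEMDP with a prior is a Dirac-preserving POMDP with states $Q\times E$ and observations $Q$. So hardness follows from Theorem~\ref{thm:hard}.

For the upper bound, consider a Dirac-preserving POMDP with initial belief $b$ and labelling $f$. We adapt the construction of~\cite[Theorem 15]{BR26}. The environments are the states in the support $E$ of $b$, and the prior is $b$. A state of the MEMDP is a pair $(o,w)$ with $o\in\Omega$ and $w\colon E\to Q\cup\{\bot\}$. The initial state has an arbitrary fixed $o$ and $w(e)=e$ for all $e$.

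Given $(o,w)$, an action $a$ and an observation $o'$, let $w'(e)$ be the unique state with $\delta(w(e),a)(o',w'(e))>0$. If $w(e)=\bot$ or there is no such state, let $w'(e):=\bot$. In an environment $e$ with $w(e)\ne\bot$, the MEMDP moves to $(o',w')$ with probability $\delta(w(e),a)(o',w'(e))$, read as $0$ if $w'(e)=\bot$. In an environment $e$ with $w(e)=\bot$, it stays in place. Finally, let $f_e(o,w):=f(w(e))$, with $f(\bot):=1$.

In environment $e$, states with $w(e)=\bot$ are never reached. The actions, the observations and $w(e)$ evolve exactly as the actions, the observations and the hidden state of the POMDP started in $e$. Moreover, a finite run of the MEMDP and its sequence of actions and observations determine each other. So strategies of the two models correspond, and the prior value of the MEMDP equals the value of the POMDP.

The MEMDP has at most $|\Omega|(|Q|+1)^{|Q|}$ states and $k\le|Q|$ environments. It can be built in exponential time, and $(k/\varepsilon)^{O(k)}$ is exponential in the size of the input. By Theorem~\ref{thm:algo}, its value can be computed within $\varepsilon/3$ in exponential time. Comparing the result with $\alpha-\varepsilon/2$ solves the gap problem.\qed

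\end{document}
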